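\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\nwd}{\mathsf{nwd}}
\newcommand{\stem}{\mathsf{st}}
\newcommand{\suc}{\mathsf{suc}}
\newcommand{\spl}{\mathsf{sp}}
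\newcommand{\pr}{\mathsf{pr}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\Ker}{\mathsf{ker}}
\newcommand{\Int}{\mathsf{int}}

\title{Must there be a countable Fr\'{e}chet space of $\pi$-weight $\mathfrak{b}$?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that it is consistent with $\bb<\cc$ that every countable regular
Fr\'{e}chet space of uncountable $\pi$-weight has $\pi$-weight $\cc$. This
answers a question of Moore in the negative, and strengthens the theorem of
Figueroa-Sierra, Guzm\'{a}n, Hru\v{s}\'{a}k and Kwela that consistently no
$\bb$-scale is Fr\'{e}chet. We also show that all $\bb$-scales are Fr\'{e}chet
if and only if $\pp=\bb$, that Fr\'{e}chet and non-Fr\'{e}chet $\bb$-scales
may coexist, and that the $\pi$-weights of countable regular Fr\'{e}chet
spaces need not form an interval above $\omega$.
\end{abstract}

\maketitle

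\section{Introduction}

In answer to a question of Juh\'{a}sz, Dow obtained the following
\textsf{ZFC} result:

\begin{theorem}[Dow \cite{Dow}]\label{ThmDow}
Some countable Fr\'{e}chet space\footnote{Throughout the paper, spaces are
regular and Hausdorff. Countable spaces are therefore zero dimensional.} has
$\pi$-weight greater than or equal to $\bb$.
\end{theorem}

The proof does not determine the $\pi$-weight of the example, which prompted
the next question (see \cite{Scales} and \cite{DowPecoraro}).

\begin{problem}[Moore]\label{Moore}
Does \textsf{ZFC} prove that some countable Fr\'{e}chet space has $\pi$-weight
equal to $\bb$?
\end{problem}

Such a space exists if $\bb=\cc$, by Theorem \ref{ThmDow}, and also if
$\pp=\bb$, by work of Nyikos \cite{Nyikos}. Hence it exists whenever
$\cc\leq\omega_{2}$ (see \cite{DowPecoraro} and \cite{Scales}). There is also
a natural candidate in general. Dow's example is the sequential modification
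of a space $\mathbb{D}(\cB)$ of $\pi$-weight $\bb$, built from a $\bb$-scale
$\cB$. The $\bb$-scale is called \emph{Fr\'{e}chet} if $\mathbb{D}(\cB)$ is
already a Fr\'{e}chet space. This candidate was analyzed in \cite{Scales}:

\begin{theorem}[Figueroa-Sierra, Guzm\'{a}n, Hru\v{s}\'{a}k, Kwela
\cite{Scales}]\label{ThmScales}\
\begin{enumerate}
\item If $\pp=\bb$, then all $\bb$-scales are Fr\'{e}chet.
\item There is a model of \textsf{ZFC} without Fr\'{e}chet $\bb$-scales.
\end{enumerate}
\end{theorem}

The model in (2) satisfies $\bb=\cc$, so it does contain other countable
Fr\'{e}chet spaces of $\pi$-weight $\bb$. We will eliminate all of them.
Following \cite{DowSpectrum}, the \emph{$\pi$-weight spectrum} is the set of
uncountable cardinals that occur as the $\pi$-weight of a countable
Fr\'{e}chet space. Our main result is the following:

\begin{theorem}\label{Main}
Assume \textsf{GCH} and let $\omega_{2}\leq\kappa\leq\lambda$ be regular
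cardinals. There is a forcing extension, preserving all cardinals up to and
including $\lambda$, in which $\bb=\dd=\kappa$, $\cc=\lambda$ and the
$\pi$-weight spectrum is $\{\cc\}$.
\end{theorem}

Taking $\kappa<\lambda$ gives a negative answer to Problem \ref{Moore}. In the
resulting model no $\bb$-scale is Fr\'{e}chet, and Dow's example has
$\pi$-weight larger than $\bb$ for every choice of the $\bb$-scale. For
regular $\cc$ the range of values is optimal: a countable Fr\'{e}chet space of
$\pi$-weight $\bb$ exists if $\bb=\omega_{1}$ or $\bb=\cc$, and it may fail to
exist for all other values of $\bb$ and $\cc$.

We also prove that the hypothesis in the first half of Theorem \ref{ThmScales}
is necessary. The second point below solves another problem from
\cite{Scales}.

\begin{theorem}\label{MainScales}\
\begin{enumerate}
\item All $\bb$-scales are Fr\'{e}chet if and only if $\pp=\bb$.
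\item It is consistent that some $\bb$-scales are Fr\'{e}chet and some are not.
\end{enumerate}
\end{theorem}

The spectrum was known in a few models (see \cite{DowSpectrum}). It is
$\{\omega_{1}\}$ in the Cohen and Miller models, it is the whole interval
$[\omega_{1},\cc]$ in the random model, and by the work of Hru\v{s}\'{a}k and
Ramos-Garc\'{\i}a \cite{Malykhin} it can be $\{\cc\}$ with
$\bb=\cc>\omega_{1}$. Whether it can fail to be an interval is recorded as
open in \cite{Scales}. Our method answers this as well.

\begin{theorem}\label{MainGap}
It is consistent that $\cc=\omega_{3}$ and the $\pi$-weight spectrum is
$\{\omega_{1},\omega_{3}\}$.
\end{theorem}

Our starting point is the technique of Brendle and Hru\v{s}\'{a}k
\cite{BrendleHrusak}, as developed in \cite{Malykhin} and \cite{IIA}. There, a
Laver type forcing adds a dense set with no sequence converging to a given
point, and a preservation theorem keeps it that way. The right forcing is
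found by reflecting the space to an intermediate model and guessing it with a
diamond sequence. Neither step is available to us, since our intermediate
models have more reals than there are stages in the iteration. We replace the
guessing by an amalgamation that forces with all the suitable ideals at once,
each one many times. We replace the reflection by Propositions \ref{PropThin}
and \ref{PropThick}.

Sections \ref{SecNotation} to \ref{SecForcing} contain notation and
preliminaries. The amalgamation is introduced in Section \ref{SecLaver} and
iterated in Section \ref{SecModel}. Theorems \ref{Main}, \ref{MainGap} and
\ref{MainScales} are proved in Sections \ref{SecMain}, \ref{SecGap} and
\ref{SecScales}, respectively. We close with some questions in Section
\ref{SecQuestions}.

\section{Notation\label{SecNotation}}

We follow \cite{Kunen} for forcing and \cite{Blass} for the cardinal
invariants $\pp\leq\mathfrak{t}\leq\bb\leq\dd\leq\cc$. We write
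$A\subseteq^{\ast}B$ if $A\setminus B$ is finite. A set $Y$ \emph{hits} a set
$S$ if $Y\cap S$ is infinite, and it \emph{hits} a family
$\cS\subseteq[\omega]^{\omega}$ if it hits each of its members. The
\emph{fibers} of a function are the preimages of points.

If $p$ is a tree of finite sequences and $s\in p$, then
$\suc_{p}(s)=\{z\mid s^{\frown}z\in p\}$ and $p_{s}$ is the tree of nodes of
$p$ comparable with $s$. The stem of $p$ is $\stem(p)$, and $\spl(p)$ is the
set of nodes of $p$ that extend the stem, including the stem itself.

\section{Preliminaries on ideals\label{SecIdeals}}

Ideals live on countably infinite sets, are proper, and contain all finite
sets. For an ideal $\cJ$, we denote by $\cJ^{+}$ the family of sets not in
$\cJ$ and by $\cJ^{\ast}$ the dual filter.

\begin{definition}
An ideal $\cJ$ is \emph{tame} if for every $H\in\cJ^{+}$ and every
$h:H\longrightarrow\omega$ with all fibers in $\cJ$, there is a countable
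$\cS\subseteq[\omega]^{\omega}$ such that $h^{-1}(Y)\in\cJ^{+}$ whenever $Y$
hits $\cS$. We call $\cS$ a \emph{witness} for $h$.
\end{definition}

In other words, no $\omega$-hitting ideal is Kat\v{e}tov below a restriction
of $\cJ$. This condition was isolated in \cite{BrendleHrusak}, and the name is
taken from \cite{IIA}. The ideal of finite sets is tame.

Let $\cI$ and $\cJ$ be ideals on $D$ and $E$. For $Z\subseteq D\times E$ put
$Z_{d}=\{e\mid(d,e)\in Z\}$. The \emph{Fubini product} $\cI\otimes\cJ$
consists of all $Z$ such that $\{d\mid Z_{d}\in\cJ^{+}\}\in\cI$. This
operation is associative.

\begin{lemma}\label{LemFubini}
If $\cI$ and $\cJ$ are tame, so is $\cI\otimes\cJ$.
\end{lemma}

\begin{proof}
Let $H$ be positive and let $h:H\longrightarrow\omega$ have its fibers in
$\cI\otimes\cJ$. Write $h_{d}(e)=h(d,e)$. Let $D_{0}$ be the set of $d$ such
that $H_{d}\in\cJ^{+}$ and all fibers of $h_{d}$ are in $\cJ$, and let $D_{1}$
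be the set of $d$ such that some fiber of $h_{d}$ is in $\cJ^{+}$. One of
these sets is in $\cI^{+}$. If $D_{0}$ is, take the union of witnesses for the
functions $h_{d}$ with $d\in D_{0}$. If $D_{1}$ is, choose
$g:D_{1}\longrightarrow\omega$ such that $h_{d}^{-1}(\{g(d)\})\in\cJ^{+}$. The
fibers of $g$ are in $\cI$, and a witness for $g$ is a witness for $h$.
\end{proof}

\section{Preliminaries on topology\label{SecTopology}}

An infinite set $C$ \emph{converges} to $x$, written $C\longrightarrow x$, if
$C\subseteq^{\ast}U$ for all neighborhoods $U$ of $x$. A space is
\emph{Fr\'{e}chet} if, whenever $x\in\overline{A}\setminus A$, some subset of
$A$ converges to $x$. A \emph{$\pi$-base} is a family of non-empty open sets
with a member inside each non-empty open set, and the \emph{$\pi$-weight} is
the least size of such a family. The nowhere dense subsets of $X$ form the
family $\nwd(X)$. We will often use that if $K$ is closed and $H\setminus K$
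is nowhere dense, then $\Int(\overline{H})\subseteq K$.

If a countable space has uncountable $\pi$-weight, then deleting the closure
of its set of isolated points does not change the $\pi$-weight. So in order to
compute the spectrum, it suffices to consider spaces on $\omega$ without
isolated points.

Let $\cC\subseteq[\omega]^{\omega}\times\omega$, thought of as a list of
sequences with their limits. A set $K\subseteq\omega$ is \emph{$\cC$-closed}
if $x\in K$ whenever $(C,x)\in\cC$ and $K$ hits $C$. Finite sets are
$\cC$-closed, and so are finite unions and arbitrary intersections of
$\cC$-closed sets. We denote the associated closure operator by $\cl_{\cC}$,
or just $\cl$.

\begin{lemma}\label{LemClosure}
Let $H\subseteq\omega$ and $h:H\longrightarrow\omega$. There is a countable
$\cS\subseteq[\omega]^{\omega}$ such that for every $Y$ hitting $\cS$,
\[
\bigcap_{m\in\omega}\cl(h^{-1}(\omega\setminus m))\subseteq\cl(h^{-1}(Y)).
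\]
\end{lemma}

\begin{proof}
Let $R$ be the set of all $x$ for which there is a countable
$\cS_{x}\subseteq[\omega]^{\omega}$ such that $x\in\cl(h^{-1}(Y))$ for all $Y$
hitting $\cS_{x}$. It is enough to show that $R$ contains the left hand side.
Put $E_{x}=\{k\mid x\in\cl(h^{-1}(\{k\}))\}$ and
$K_{m}=R\cup\{x\mid E_{x}\nsubseteq m\}$.

We check that $K_{m}$ is $\cC$-closed. Suppose $(C,x)\in\cC$ and $K_{m}$ hits
$C$. If $R$ hits $C$, then $\bigcup_{y\in C\cap R}\cS_{y}$ shows that
$x\in R$. Otherwise we can choose $k_{y}\in E_{y}\setminus m$ for infinitely
many $y\in C$. If some $k$ is chosen infinitely often, then
$k\in E_{x}\setminus m$. If not, the set $S$ of chosen values is infinite and
$\{S\}$ shows that $x\in R$. In all cases $x\in K_{m}$.

Therefore $\cl(h^{-1}(\omega\setminus m))\subseteq K_{m}$. If $x$ is in every
$K_{m}$, then $x\in R$ or $E_{x}$ is infinite, and in the latter case
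$\{E_{x}\}$ shows that $x\in R$.
\end{proof}

By analogy with the Pytkeev property of spaces, call
$\cU\subseteq[\omega]^{\omega}$ a \emph{Pytkeev family} if for every
$A\subseteq\omega$ that intersects all members of $\cU$, there are countably
many infinite subsets of $A$ such that each member of $\cU$ almost contains
one of them. The first two points of the next result are known (see
\cite{Malykhin} and \cite{BarmanDow}, respectively).

\begin{proposition}\label{PropFrechet}
Let $X$ be a Fr\'{e}chet space on $\omega$ without isolated points.
\begin{enumerate}
\item $\nwd(X)$ is a tame ideal.
\item If $x\in\omega$ and $\{N_{k}\mid k\in\omega\}\subseteq\nwd(X)$, there is
$C\longrightarrow x$ almost disjoint from every $N_{k}$.
\item Every $\pi$-base of $X$ is a Pytkeev family.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), apply Lemma \ref{LemClosure} to the list of all convergent sequences.
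If the fibers of $h$ are nowhere dense, the left hand side contains
$\Int(\overline{H})$.

For (2), take points $x_{n}\neq x$ converging to $x$ and open sets
$O_{n}\ni x_{n}$ with $x\notin\overline{O_{n}}$. Then $x$ is in the closure of
$\bigcup_{n}(O_{n}\setminus\bigcup_{k\leq n}N_{k})$. A subset of this set
converging to $x$ is almost disjoint from each $O_{n}$, and hence from each
$N_{k}$.

For (3), a set that intersects all members of a $\pi$-base is dense, so it
contains a sequence converging to each point.
\end{proof}

We also need a version of the Cantor--Bendixson derivative. Let
$\vec{C}=\langle C_{x}\mid x\in\omega\rangle$ be a sequence of infinite
subsets of $\omega$. A set $P$ is \emph{$\vec{C}$-crowded} if it hits $C_{x}$
for every $x\in P$. Given $N\subseteq\omega$, put $N^{(0)}=N$,
\[
N^{(\alpha+1)}=\{x\in N^{(\alpha)}\mid N^{(\alpha)}\text{ hits }C_{x}\},
\]
and take intersections at limit steps. This sequence stabilizes at a countable
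step. Its final value is the largest $\vec{C}$-crowded subset of $N$, denoted
by $\Ker_{\vec{C}}(N)$. The computation is absolute between transitive models
of \textsf{ZFC}.

\begin{lemma}\label{LemKernel}
Assume $(C_{x},x)\in\cC$ for all $x$. If $K$ is $\cC$-closed and
$\Ker_{\vec{C}}(N)=\emptyset$, then
$\Ker_{\vec{C}}(K\cup N)=\Ker_{\vec{C}}(K)$.
\end{lemma}

\begin{proof}
Let $P=\Ker_{\vec{C}}(K\cup N)$. Since $K\cap C_{x}$ is finite for
$x\notin K$, the set $P\setminus K$ is $\vec{C}$-crowded. It is contained in
$N$, so it is empty.
\end{proof}

\section{Preliminaries on forcing\label{SecForcing}}

In a \textsf{c.c.c.} extension, a countable subset of a ground model set $M$
is contained in a countable subset of $M$ from the ground model. We use this
without further mention.

\begin{definition}
Let $B$ be an infinite subset of $\omega$ in an extension of $V$. A countable
family $\cS\subseteq[\omega]^{\omega}$ of $V$ \emph{interpolates $B$ over $V$}
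if for all $P,Q\in V$ with $P\subseteq B\subseteq Q$, there is $S\in\cS$ with
$P\subseteq S\subseteq Q$. A forcing has the \emph{interpolation property} if
it is \textsf{c.c.c.} and forces that every infinite subset of $\omega$ is
interpolated over the ground model.
\end{definition}

If $\cS$ interpolates $B$ and $Y\in V$ hits $\cS$, then $Y$ hits $B$
(otherwise take $P=\emptyset$ and $Q=(\omega\setminus Y)\cup m$ for a large
$m$). So the interpolation property implies the strong preservation of
$\omega$-hitting families of \cite{BrendleHrusak}. What it adds is a weak form
of $\sigma$-centeredness, in the spirit of \cite{Ycc}. The next result is the
analogue of the iteration theorem of \cite{BrendleHrusak}.

\begin{proposition}\label{PropIteration}
A finite support iteration of forcings with the interpolation property has the
interpolation property.
\end{proposition}

\begin{proof}
We use induction on the length $\beta$. Let $G$ be generic for $\PP_{\beta}$
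and let $B\in V[G]$ be an infinite subset of $\omega$. If $\beta=\alpha+1$,
interpolate $B$ over $V[G_{\alpha}]$, and then interpolate each of the
resulting sets over $V$. Limits of uncountable cofinality add no new reals.

Suppose $\langle\beta_{n}\mid n\in\omega\rangle$ increases to $\beta$. Let
$B_{n}\in V[G_{\beta_{n}}]$ be the set of all $y$ such that some condition of
$\PP_{\beta}/G_{\beta_{n}}$ forces $y\in\dot{B}$. Clearly $B\subseteq B_{n}$.
If $Q\in V$ contains $B$, this is forced by a condition in some
$G_{\beta_{n}}$, and then $B_{n}\subseteq Q$. So a family interpolating all
the $B_{n}$ also interpolates $B$.
\end{proof}

\begin{lemma}\label{LemTrace}
Suppose $\PP$ has the interpolation property and forces that $\dot{\cI}$ is a
tame ideal on $\omega$. Then
$\cJ=\{N\subseteq\omega\mid\ \Vdash N\in\dot{\cI}\}$ is a tame ideal in the
ground model.
\end{lemma}

\begin{proof}
It is clearly an ideal. Let $H\in\cJ^{+}$ and let $h:H\longrightarrow\omega$
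have its fibers in $\cJ$. Pass to an extension in which $H\notin\cI$. Take a
witness for $h$ there, and let $\cS\in V$ interpolate all its members. Some
condition forces that $h^{-1}(Y)\notin\dot{\cI}$ for every $Y\in V$ hitting
$\cS$. Hence $\cS$ is a witness for $h$ with respect to $\cJ$.
\end{proof}

\section{A Fubini product of Laver forcings\label{SecLaver}}

Fix a regular uncountable cardinal $\theta$ and a sequence
$\langle\cJ_{i}\mid i<\theta\rangle$ of tame ideals on $\omega$. For
$u=\{i_{1}>\dots>i_{n}\}\subseteq\theta$, let
\[
\cJ_{u}=\cJ_{i_{1}}\otimes\dots\otimes\cJ_{i_{n}},
\]
viewed as an ideal on $\omega^{u}$. It is important that \emph{the largest
index comes first}. By Lemma \ref{LemFubini}, $\cJ_{u}$ is tame. As a
notational device, put $\cJ_{\emptyset}=\{\emptyset\}$ on the one point set
$\omega^{\emptyset}$. The sets $u_{<i}$, $u_{\geq i}$ and $u_{>i}$ are the
indicated parts of $u$. For $w\subseteq u$, let
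$\pr_{w}:\omega^{u}\longrightarrow\omega^{w}$ be the restriction map. We also
apply it term by term to finite sequences. The following facts are immediate:

\begin{enumerate}
\item[(F1)] $\cJ_{u}=\cJ_{u_{\geq i}}\otimes\cJ_{u_{<i}}$ for every $i$.
\item[(F2)] A set $Z\subseteq\omega^{w}$ is in $\cJ_{w}$ if and only if
$\pr_{w}^{-1}(Z)\in\cJ_{u}$. In particular, $\pr_{w}$ maps members of
$\cJ_{u}^{\ast}$ onto members of $\cJ_{w}^{\ast}$.
\end{enumerate}

\begin{definition}
A condition of $\LL=\LL(\langle\cJ_{i}\mid i<\theta\rangle)$ is a tree
$p\subseteq(\omega^{u_{p}})^{<\omega}$, where $u_{p}$ is a non-empty finite
subset of $\theta$, such that $p$ has a non-empty stem and
$\suc_{p}(s)\in\cJ_{u_{p}}^{\ast}$ for all $s\in\spl(p)$. We let $q\leq p$ if
$u_{p}\subseteq u_{q}$ and $\pr_{u_{p}}(s)\in p$ for all $s\in q$.
\end{definition}

Note that the stem of $p$ determines $u_{p}$. A largest element can be
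adjoined to $\LL$ when needed.

\begin{lemma}\label{LemCompatible}
Let $p,q\in\LL$ and let $v$ be a finite subset of $\theta$ containing
$u_{p}\cup u_{q}$.
\begin{enumerate}
\item If $q\leq p$, then $\pr_{u_{p}}(\stem(q))\in\spl(p)$.
\item $p$ and $q$ are compatible if and only if there is
$t\in(\omega^{v})^{<\omega}$ with $\pr_{u_{p}}(t)\in\spl(p)$ and
$\pr_{u_{q}}(t)\in\spl(q)$. Every such $t$ is the stem of a common extension.
\item $\LL$ has the Knaster property.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F2), the node in (1) has infinitely many successors in $p$. This gives (1)
and the direct implication of (2). Given $t$ as in (2), the sequences
comparable with $t$ whose projections lie in $p$ and in $q$ form a condition
with stem $t$, again by (F2). For (3), any uncountable set of conditions has
an uncountable subset in which the sets $u_{p}$ form a $\Delta$-system and the
stems have the same length and the same projection to the root. Any two such
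stems can be glued to a sequence $t$ as in (2).
\end{proof}

By (2) with $p=q$, any index can be added to $u_{p}$. So a generic filter $G$
gives functions $\ell_{i}\in\omega^{\omega}$ for $i<\theta$, where
$\ell_{i}(n)=\stem(p)(n)(i)$ for any $p\in G$ for which this is defined.
Density arguments show that they are pairwise distinct and dominate all ground
model functions. Let $A_{i}$ be the range of $\ell_{i}$.

Let $\dot{B}$ be a name for a subset of $\omega$. A \emph{support} of
$\dot{B}$ is a non-empty countable $J\subseteq\theta$ such that each statement
``$y\in\dot{B}$'' is decided by a maximal antichain of conditions $r$ with
$u_{r}\subseteq J$. Supports exist by the \textsf{c.c.c.}

\begin{lemma}\label{LemReduction}
Let $J$ be a support of $\dot{B}$ and $P,Q\subseteq\omega$. Suppose
$p\Vdash P\subseteq\dot{B}\subseteq Q$ and $w=u_{p}\cap J$ is not empty. Then
some condition with stem $\pr_{w}(\stem(p))$ forces
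$P\subseteq\dot{B}\subseteq Q$.
\end{lemma}

\begin{proof}
We recursively build a condition $p^{\ast}$ with this stem, together with a
map $\rho:\spl(p^{\ast})\longrightarrow\spl(p)$ such that
$\pr_{w}(\rho(s))=s$. The stem is sent to the stem. If $\rho(s)$ is defined,
let $\suc_{p^{\ast}}(s)$ be the projection of $\suc_{p}(\rho(s))$. For $z$ in
this set, let $\rho(s^{\frown}z)$ be any immediate successor of $\rho(s)$ in
$p$ that projects to $s^{\frown}z$.

Suppose $u_{r}\subseteq J$ and $r$ is compatible with $p^{\ast}$, as witnessed
by $t\in(\omega^{w\cup u_{r}})^{<\omega}$. Since $(w\cup u_{r})\cap u_{p}=w$,
we can glue $t$ and $\rho(\pr_{w}(t))$, so $r$ is compatible with $p$. Applying
this to the antichains that decide $\dot{B}$, we see that $p^{\ast}$ forces
every statement ``$y\in\dot{B}$'' or ``$y\notin\dot{B}$'' that $p$ forces.
\end{proof}

We now prove the three properties of $\LL$ that we need. The first two extend
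the preservation and sealing results for a single Laver forcing from
\cite{BrendleHrusak} and \cite{Malykhin}, and use the same kind of analysis of
names, which goes back to \cite{BaumgartnerDordal}. The third says that a set
that avoids many of the $A_{i}$ has only small subsets in the ground model.

\begin{proposition}\label{PropLaver}
Let $G$ be $\LL$-generic over $V$ and let $B\in V[G]$ be an infinite subset of
$\omega$.
\begin{enumerate}
\item $B$ is interpolated over $V$. Thus $\LL$ has the interpolation property.
\item If $B\subseteq A_{i}$, there is a countable $\cH\subseteq\cJ_{i}^{+}$ in
$V$ such that for every $Q\in V$ with $B\subseteq^{\ast}Q$, some $H\in\cH$
satisfies $H\setminus Q\in\cJ_{i}$.
\item There are $\xi<\theta$ and a countable $\cZ\in V$ such that if
$\xi\leq i<\theta$ and $B\cap A_{i}=\emptyset$, then every $P\in V$ with
$P\subseteq B$ is contained in a member of $\cZ\cap\cJ_{i}$.
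\end{enumerate}
\end{proposition}

\begin{proof}
Let $\dot{B}$ be a name for $B$ that is forced to be infinite, and let $J$ be
a support of it. Let $\Sigma$ be the countable set of stems of conditions $p$
with $u_{p}\subseteq J$. For $s\in\Sigma\cap(\omega^{w})^{<\omega}$, define:
\begin{align*}
Z_{s}&=\{y\mid\text{some condition with stem }s\text{ forces }y\in\dot{B}\},\\
B_{s}&=\{y\mid\text{no condition with stem }s\text{ forces }y\notin\dot{B}\},\\
H_{s}&=\{z\in\omega^{w}\mid B_{s^{\frown}z}\nsubseteq B_{s}\}.
\end{align*}
Conditions with the same stem are compatible, so $Z_{s}\subseteq B_{s}$. For
$z\in H_{s}$, put $h_{s}(z)=\min(B_{s^{\frown}z}\setminus B_{s})$. The fibers
of $h_{s}$ are in $\cJ_{w}$. Indeed, if $y\notin B_{s}$, then some $q$ with
stem $s$ forces $y\notin\dot{B}$, and so $y\notin B_{s^{\frown}z}$ for all
$z\in\suc_{q}(s)$.

\begin{claim}\label{ClaimRank}
Suppose $u_{p}=w\subseteq J$, $\stem(p)=t$ and $p\Vdash\dot{B}\subseteq Q$.
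Then $B_{t}\subseteq Q$. Moreover, either $B_{t}$ is infinite, or there is
$s\in\spl(p)$ such that $H_{s}\in\cJ_{w}^{+}$ and
$h_{s}^{-1}(\omega\setminus Q)\in\cJ_{w}$.
\end{claim}

For each $s\in\spl(p)$, the condition $p_{s}$ shows that $B_{s}\subseteq Q$.
Consequently $h_{s}^{-1}(\omega\setminus Q)$ is disjoint from $\suc_{p}(s)$,
so it is in $\cJ_{w}$. Assume that $H_{s}\in\cJ_{w}$ for all $s\in\spl(p)$.
Removing these sets of successors, we get $q\leq p$ with stem $t$ such that
$B_{s}\subseteq B_{t}$ for all $s\in\spl(q)$. Suppose $r\leq q$ forces
$y\in\dot{B}$. Then $s=\pr_{w}(\stem(r))$ is in $\spl(q)$, and $r$ is
compatible with every condition with stem $s$. Hence
$y\in B_{s}\subseteq B_{t}$. So $q\Vdash\dot{B}\subseteq B_{t}$, and $B_{t}$
is infinite. The claim is proved.

\smallskip
(1) Let $\cS\subseteq[\omega]^{\omega}$ be a countable family, closed under
finite changes, that contains every infinite $B_{s}$ and includes a witness
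for $h_{s}$ whenever $H_{s}$ is positive. Let $P,Q\in V$ with
$P\subseteq B\subseteq Q$. By Lemma \ref{LemReduction}, some condition with a
stem $t\in\Sigma$ forces $P\subseteq\dot{B}\subseteq Q$. By Claim
\ref{ClaimRank}, $P\subseteq Z_{t}\subseteq B_{t}\subseteq Q$ and
$\omega\setminus Q$ does not hit $\cS$. So $Q$ contains a member of $\cS$. It
follows that $\{B_{t}\cup S\mid t\in\Sigma\wedge S\in\cS\}$ interpolates $B$.

\smallskip
(2) We may assume that $\dot{B}$ is forced to be a subset of $\dot{A}_{i}$ and
that $i\in J$. Consider $s\in\Sigma\cap(\omega^{w})^{<\omega}$ with $i\in w$.
Any number outside $F_{s}=\{s(n)(i)\mid n<|s|\}$ is forced out of
$\dot{A}_{i}$ by some condition with stem $s$. Thus $B_{s}\subseteq F_{s}$,
and likewise $B_{s^{\frown}z}\subseteq F_{s}\cup\{z(i)\}$. So $B_{s}$ is
finite, and $h_{s}(z)=z(i)$ outside finitely many fibers of $h_{s}$. For
$a\in\omega^{w_{>i}}$ let
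\[
H_{s,a}=\bigl\{k\mid\{b\in\omega^{w_{<i}}\mid a\cup\{(i,k)\}\cup b\in
H_{s}\}\in\cJ_{w_{<i}}^{+}\bigr\}.
\]
Let $\cH$ consist of those sets $H_{s,a}$ that are in $\cJ_{i}^{+}$.

Let $Q\in V$ almost contain $B$. After a finite change, $B\subseteq Q$. By
Lemma \ref{LemReduction} and Claim \ref{ClaimRank}, there are $w$ and $s$ as
above such that $H_{s}\in\cJ_{w}^{+}$ and
$\{z\in H_{s}\mid z(i)\notin Q\}\in\cJ_{w}$. This means that
$\{a\mid H_{s,a}\in\cJ_{i}^{+}\}$ is not in $\cJ_{w_{>i}}$, while
$\{a\mid H_{s,a}\setminus Q\in\cJ_{i}^{+}\}$ is. Any $a$ in the difference of
these two sets gives the required member of $\cH$.

\smallskip
(3) Take $\xi>\sup J$ and $\cZ=\{Z_{s}\mid s\in\Sigma\}$. Let $i\geq\xi$ and
suppose $p\in G$ forces $P\subseteq\dot{B}$ and
$\dot{B}\cap\dot{A}_{i}=\emptyset$. Write $u=u_{p}$ and $t=\stem(p)$. We may
assume that $i\in u$ and that $w=u\cap J$ is not empty. Let $s=\pr_{w}(t)$. By
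Lemma \ref{LemReduction}, $P\subseteq Z_{s}$. It remains to show that
$Z_{s}\in\cJ_{i}$.

Assume otherwise. By (F1) and (F2), there is $a\in\omega^{u_{\geq i}}$ such
that $y=a(i)$ belongs to $Z_{s}$ and the set
$F=\{b\in\omega^{u_{<i}}\mid a\cup b\in\suc_{p}(t)\}$ belongs to
$\cJ_{u_{<i}}^{\ast}$. Let $q$ be a condition with stem $s$ that forces
$y\in\dot{B}$. Since $w\subseteq u_{<i}$, there is $b\in F$ with
$\pr_{w}(b)\in\suc_{q}(s)$. By Lemma \ref{LemCompatible}, $p$ and $q$ have a
common extension with stem $t^{\frown}(a\cup b)$. It forces
$y\in\dot{B}\cap\dot{A}_{i}$, a contradiction.
\end{proof}

\section{The model\label{SecModel}}

Let $V$ satisfy \textsf{GCH} and let $\omega_{2}\leq\kappa\leq\lambda$ be
regular. We define a finite support iteration
$\langle\PP_{\alpha},\dot{\QQ}_{\alpha}\mid\alpha<\kappa\rangle$. In the
extension by $\PP_{\alpha}$, choose a regular
$\theta_{\alpha}\geq\lambda+2^{\cc}$ and a sequence
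$\langle\cJ_{i}\mid i<\theta_{\alpha}\rangle$ that lists \emph{all} tame
ideals on $\omega$, each one cofinally often. Let
$\QQ_{\alpha}=\LL(\langle\cJ_{i}\mid i<\theta_{\alpha}\rangle)$.

Let $G$ be $\PP_{\kappa}$-generic and write $V_{\alpha}=V[G_{\alpha}]$. If
$\delta\leq\kappa$ has uncountable cofinality, each real of $V_{\delta}$
appears at an earlier stage. Every step adds a dominating real and at least
$\lambda$ many reals, so $V_{\kappa}$ satisfies $\bb=\dd=\kappa$ and
$\cc\geq\lambda$. By Propositions \ref{PropIteration} and \ref{PropLaver},
every tail $\PP_{\kappa}/G_{\alpha}$ has the interpolation property.

Finally, let $W$ be an extension of $V_{\kappa}$ by the ${<}\lambda$-closed
collapse of $\cc$ to $\lambda$. It contains no new sequences of length less
than $\lambda$ of elements of $V_{\kappa}$. In particular, $W$ and
$V_{\kappa}$ have the same reals, and $W$ satisfies $\bb=\dd=\kappa$ and
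$\cc=\lambda$. This is the model for Theorem \ref{Main}.

\begin{definition}
Let $\delta<\kappa$, let $\cJ$ be a family of subsets of $\omega$ and let
$U\subseteq\omega$. We say that $U$ is \emph{$\cJ$-thin over $V_{\delta}$} if
there is a countable $\cZ\subseteq\cJ$ such that every $P\in V_{\delta}$ with
$P\subseteq U$ is contained in a member of $\cZ$. Otherwise $U$ is
\emph{$\cJ$-thick over $V_{\delta}$}.
\end{definition}

Thickness persists if $\delta$ is increased or $\cJ$ is decreased. If $\cJ$ is
closed under taking subsets in $V_{\delta}$, then every $U\in V_{\delta}$
outside $\cJ$ is $\cJ$-thick over $V_{\delta}$.

\begin{proposition}\label{PropKey}
Let $\delta<\kappa$ and let $\cJ$ be a tame ideal on $\omega$ in $V_{\delta}$.
In $V_{\kappa}$, let $\cU$ be a Pytkeev family of size less than $\lambda$
whose members are $\cJ$-thick over $V_{\delta}$. Then there is a countable
$\cH\subseteq\cJ^{+}$ in $V_{\delta}$ with the following property: if
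$Q\in V_{\delta}$ contains a member of $\cU$, then $H\setminus Q\in\cJ$ for
some $H\in\cH$.
\end{proposition}

\begin{proof}
Let $I\subseteq\theta_{\delta}$ be the set of indices at which $\cJ$ is listed
at stage $\delta$, and let $A_{i}\in V_{\delta+1}$ for $i\in I$ be the
corresponding generic sets.

We first show that each $U\in\cU$ intersects $A_{i}$ for all large $i\in I$.
Let $\cS$ interpolate $U$ over $V_{\delta+1}$. For $S\in\cS$, take $\xi_{S}$
and $\cZ_{S}$ from Proposition \ref{PropLaver}(3). Suppose that $i\in I$ is
above all the $\xi_{S}$ and $U\cap A_{i}=\emptyset$. For every
$P\in V_{\delta}$ with $P\subseteq U$, there is $S\in\cS$ such that
$P\subseteq S\subseteq\omega\setminus A_{i}$, so $P$ is contained in a member
of $\cZ_{S}\cap\cJ$. Thus $U$ is $\cJ$-thin over $V_{\delta}$, contrary to our
assumption.

Since $\theta_{\delta}$ is regular and larger than $|\cU|$, there is $i\in I$
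such that $A_{i}$ intersects all members of $\cU$. Let $B_{n}$, for
$n\in\omega$, be infinite subsets of $A_{i}$ such that each member of $\cU$
almost contains one of them. Let $\cS'$ interpolate all the $B_{n}$ over
$V_{\delta+1}$. Apply Proposition \ref{PropLaver}(2) to each $S\in\cS'$ with
$S\subseteq A_{i}$, and let $\cH\subseteq\cJ^{+}$ be a countable family of
$V_{\delta}$ that includes all the resulting families.

If $Q\in V_{\delta}$ contains a member of $\cU$, then
$B_{n}\subseteq A_{i}\cap(Q\cup m)$ for some $n,m\in\omega$. Hence some
$S\in\cS'$ is contained in $A_{i}\cap(Q\cup m)$, and the conclusion follows.
\end{proof}

\section{There may be no countable Fr\'{e}chet space of $\pi$-weight
$\mathfrak{b}$\label{SecMain}}

In this section we work in $W$. Fix a Fr\'{e}chet space $X=(\omega,\tau)$
without isolated points and a $\pi$-base $\cU$ of size less than $\lambda$. We
may assume that $\cU$ consists of clopen sets and separates points. Our goal
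is to find a countable $\pi$-base.

The topology $\tau$ need not belong to $V_{\kappa}$. However, $\cU$ does, and
so does $\nwd(X)$, which is definable from $\cU$. By Proposition
\ref{PropFrechet}, $\cU$ is a Pytkeev family and $\nwd(X)$ is tame. Both facts
also hold in $V_{\kappa}$, since it has the same reals as $W$.

We will apply Proposition \ref{PropKey} with two different kinds of ideals.
The first application shows that open sets are $\nwd(X)$-thick over some
intermediate model, and the second produces the $\pi$-base. For the first one
we need $\omega_{1}$ many convergent sequences that escape from all the
scattered closed sets of an intermediate model. Dominating reals provide them.

\begin{lemma}\label{LemBlock}
Let $\gamma<\kappa$ and $\vec{C}=\langle C_{x}^{0}\mid x\in\omega\rangle$,
where $C_{x}^{0}\longrightarrow x$ and $x\notin C_{x}^{0}$. There are
$C_{x}^{\alpha}\longrightarrow x$, for $0<\alpha<\omega_{1}$ and $x\in\omega$,
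with the following property. If $N\in V_{\gamma}$ is
$\{(C_{x}^{\alpha},x)\mid\alpha<\omega_{1}\wedge x\in\omega\}$-closed and
$\Ker_{\vec{C}}(N)=\emptyset$, then for all large $\alpha<\omega_{1}$ the set
$N$ is almost disjoint from every $C_{x}^{\alpha}$.
\end{lemma}

\begin{proof}
We use recursion on $\alpha>0$. Choose a non-decreasing sequence
$\langle\beta_{y}\mid y\in\omega\rangle$ of ordinals with
$\sup_{y}(\beta_{y}+1)=\alpha$, and put $D_{y}=C_{y}^{\beta_{y}}$. There is
$\gamma'\in[\gamma,\kappa)$ such that
$\langle D_{y}\mid y\in\omega\rangle\in V_{\gamma'}$. Let $d$ be dominating
over $V_{\gamma'}$. The closure of the set
\[
E_{x}=\bigcup\{D_{y}\setminus d(y)\mid y\in C_{x}^{0}\}\setminus\{x\}
\]
contains $C_{x}^{0}$, so it contains $x$. Let $C_{x}^{\alpha}\subseteq E_{x}$
converge to $x$.

Let $N\in V_{\gamma}$ hit $C_{x}^{\alpha}$. Sequences with different limits
are almost disjoint, so $N$ intersects $D_{y}\setminus d(y)$ for infinitely
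many $y\in C_{x}^{0}$. On the other hand, by the choice of $d$, for all but
finitely many $y$ the set $N\cap D_{y}$ is either infinite or contained in
$d(y)$. We conclude:
\begin{equation}\label{EqStep}
N\text{ hits }C_{y}^{\beta_{y}}\text{ for infinitely many }y\in C_{x}^{0}.
\end{equation}

Now let $N$ be as in the statement, with derivatives $N^{(\alpha)}$ taken with
respect to $\vec{C}$. We show by induction on $\alpha$ that if $N$ hits
$C_{x}^{\alpha}$, then $x\in N^{(\alpha)}$. We have $x\in N$ because $N$ is
closed, which settles the case $\alpha=0$. If $\alpha>0$, then by
(\ref{EqStep}) and the inductive hypothesis, $y\in N^{(\beta_{y})}$ for
infinitely many $y\in C_{x}^{0}$. Hence $N^{(\beta)}$ hits $C_{x}^{0}$ for all
$\beta<\alpha$, and so $x\in N^{(\alpha)}$. Since $N^{(\alpha)}$ is empty for
large $\alpha<\omega_{1}$, we are done.
\end{proof}

\begin{proposition}\label{PropThin}
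There is $\gamma<\kappa$ such that every member of $\cU$ is $\nwd(X)$-thick
over $V_{\gamma}$.
\end{proposition}

\begin{proof}
If $\kappa=\lambda$, then $\cU\subseteq V_{\gamma}$ for some $\gamma<\kappa$
and there is nothing to prove. So let $\kappa<\lambda$ and assume that the
statement fails. For each $\gamma<\kappa$, choose $U_{\gamma}\in\cU$ and a
countable $\cZ_{\gamma}\subseteq\nwd(X)$ witnessing that $U_{\gamma}$ is thin
over $V_{\gamma}$.

Let $a\in V$ be a non-empty countable subset of $\kappa$. By Proposition
\ref{PropFrechet}(2), choose $C_{x}^{a,0}\longrightarrow x$ that omits $x$ and
is almost disjoint from all members of $\bigcup_{\gamma\in a}\cZ_{\gamma}$.
Lemma \ref{LemBlock}, applied with the ordinal $\sup a$, gives sequences
$C_{x}^{a,\alpha}$. There are $\kappa$ many such sets $a$, so the function
\[
a\longmapsto\bigl(U_{\sup a},\langle C_{x}^{a,\alpha}\mid\alpha<\omega_{1}
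\wedge x\in\omega\rangle\bigr)
\]
belongs to $V_{\kappa}$. Its values are coded by subsets of $\omega_{1}$. Fix
in $V$ an assignment of nice names to them. As $\kappa\geq\omega_{2}$, there
is a function $f\in V$ such that $\sup a<f(a)<\kappa$ and the name assigned to
$a$ is a $\PP_{f(a)}$-name.

In $V$, define a continuous increasing sequence
$\langle\gamma_{\eta}\mid\eta<\omega_{1}\rangle$ by $\gamma_{0}=0$ and
$\gamma_{\eta+1}=f(a_{\eta})$, where
$a_{\eta}=\{\gamma_{\xi}\mid\xi\leq\eta\}$. Let $\delta<\kappa$ be its
supremum, and write $C_{x}^{\eta,\alpha}$ for $C_{x}^{a_{\eta},\alpha}$. The
whole array $\langle C_{x}^{\eta,\alpha}\mid\eta,\alpha<\omega_{1}\wedge
x\in\omega\rangle$ belongs to $V_{\delta}$, and so does each
$U_{\gamma_{\eta}}$. Every real of $V_{\delta}$ is in $V_{\gamma_{\eta}}$ for
all large $\eta$.

We now define an ideal in $V_{\delta}$. Let $\cl$ be the closure operator of
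the list of all pairs $(C_{x}^{\eta,\alpha},x)$, and let
$\vec{C}_{\eta}=\langle C_{x}^{\eta,0}\mid x\in\omega\rangle$. Put
$k_{\eta}(H)=\Ker_{\vec{C}_{\eta}}(\cl(H))$ and
\[
\cJ=\{N\subseteq\omega\mid k_{\eta}(N)=\emptyset\text{ for all large }
\eta<\omega_{1}\}.
\]
By Lemma \ref{LemKernel},
\begin{equation}\label{EqKernel}
k_{\eta}(N)=\emptyset\quad\text{implies}\quad k_{\eta}(H\cup N)=k_{\eta}(H).
\end{equation}
Moreover, $k_{\eta}(\omega)=\omega$ and $k_{\eta}$ vanishes on finite sets. So
$\cJ$ is an ideal.

\begin{claim}
$\cJ$ is tame in $V_{\delta}$.
\end{claim}

Let $H\in\cJ^{+}$ and let $h:H\longrightarrow\omega$ have its fibers in $\cJ$.
Take $\cS$ from Lemma \ref{LemClosure} and let $Y$ hit $\cS$. For large
$\eta$, the operator $k_{\eta}$ vanishes on all the fibers. For such $\eta$,
(\ref{EqKernel}) gives $k_{\eta}(H)\subseteq\cl(h^{-1}(\omega\setminus m))$
for every $m$. Hence $k_{\eta}(H)\subseteq\cl(h^{-1}(Y))$, and therefore
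$k_{\eta}(H)\subseteq k_{\eta}(h^{-1}(Y))$. Thus $h^{-1}(Y)\in\cJ^{+}$.

\begin{claim}
Every $U\in\cU$ is $\cJ$-thick over $V_{\delta}$.
\end{claim}

Let $\cZ\subseteq\cJ$ be countable and pick $x\in U$. Choose $\eta$ such that
$\cl(Z)\in V_{\gamma_{\eta}}$ and $k_{\eta}(Z)=\emptyset$ for all $Z\in\cZ$.
By Lemma \ref{LemBlock}, there is $\alpha$ such that $C_{x}^{\eta,\alpha}$ is
almost disjoint from all members of $\cZ$. The set $C_{x}^{\eta,\alpha}\cap U$
is cofinite in $C_{x}^{\eta,\alpha}$. So it belongs to $V_{\delta}$, and no
member of $\cZ$ contains it. This proves the claim.

\smallskip
Let $\cH\subseteq\cJ^{+}$ be given by Proposition \ref{PropKey}. For
$H\in\cH$, let $P_{H}\in V_{\delta}$ be the set of points that belong to
$k_{\eta}(H)$ for uncountably many $\eta$. As there are only countably many
points, $k_{\eta}(H)\subseteq P_{H}$ for all large $\eta$. Choose
$\xi<\omega_{1}$ such that $P_{H}\in V_{\gamma_{\xi}}$ for all $H\in\cH$, and
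let $U=U_{\gamma_{\xi}}$.

Since $U\in\cU\cap V_{\delta}$, there is $H\in\cH$ with $H\setminus U\in\cJ$.
The set $U$ is closed in $X$, so $\cl(U)=U$. By (\ref{EqKernel}),
$k_{\eta}(H)=k_{\eta}(H\cap U)\subseteq U$ for all large $\eta$. Thus $P_{H}$
is a subset of $U$ that lies in $V_{\gamma_{\xi}}$, so it is contained in a
member of $\cZ_{\gamma_{\xi}}$. For $\eta\geq\xi$ it follows that $P_{H}$ is
almost disjoint from every $C_{x}^{\eta,0}$, and hence has no non-empty
$\vec{C}_{\eta}$-crowded subset. Therefore $k_{\eta}(H)=\emptyset$ for all
large $\eta$, which contradicts $H\in\cJ^{+}$.
\end{proof}

\begin{proposition}\label{PropThick}
$X$ has a countable $\pi$-base.
\end{proposition}

\begin{proof}
Let $\sigma\subseteq\tau$ be the topology generated by the members of $\cU$
and their complements. It belongs to $V_{\kappa}$. As $\cU$ is a $\pi$-base
for both topologies, they have the same nowhere dense sets, and a $\pi$-base
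for $\sigma$ is one for $\tau$. From now on we work in $V_{\kappa}$, and all
topological notions refer to $\sigma$.

Fix names $\dot{\sigma}$ and $\dot{\cU}$. By Proposition \ref{PropThin}, there
are $\gamma<\kappa$ and a condition in $G_{\gamma}$ forcing the following:
\begin{enumerate}
\item[(a)] $\dot{\cU}$ is a Pytkeev family and a $\pi$-base of $\dot{\sigma}$,
and it consists of fewer than $\lambda$ clopen sets.
\item[(b)] $\nwd(\dot{\sigma})$ is a tame ideal.
\item[(c)] All members of $\dot{\cU}$ are $\nwd(\dot{\sigma})$-thick over
$V_{\gamma}$.
\end{enumerate}
We restrict the forcing below this condition. Let $\gamma\leq\delta<\kappa$. A
statement about $\dot{\sigma}$ with parameters in $V_{\delta}$ is
\emph{certain at $\delta$} if all conditions of $\PP_{\kappa}/G_{\delta}$
force it, and it is \emph{possible at $\delta$} if some condition does. A true
statement is certain at all large stages. A statement that is possible at
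$\delta$ is possible at every earlier stage at which its parameters exist.

Let $\cJ^{\delta}\in V_{\delta}$ be the ideal of sets that are certain at
$\delta$ to be nowhere dense. By (b) and Lemma \ref{LemTrace}, it is tame in
$V_{\delta}$. By (a) and (c), Proposition \ref{PropKey} applies to
$\cJ^{\delta}$ in every extension of $V_{\delta}$ by
$\PP_{\kappa}/G_{\delta}$. Taking the union of the resulting families along a
maximal antichain, we obtain a countable
$\cH_{\delta}\subseteq(\cJ^{\delta})^{+}$ in $V_{\delta}$ such that:
\begin{enumerate}
\item[$(\ast)_{\delta}$] If $Q\in V_{\delta}$ and it is possible at $\delta$
that $Q$ has non-empty interior, then $H\setminus Q\in\cJ^{\delta}$ for some
$H\in\cH_{\delta}$.
\end{enumerate}
Fix in $V$, for each $\delta$, a sequence of $\PP_{\delta}$-names
$\dot{H}_{\delta,k}$ ($k\in\omega$) that is forced to enumerate such a family
$\cH_{\delta}$.

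For $H\in\cH_{\delta}$, let $K_{\delta}(H)$ be the intersection of all
$K\in V_{\delta}$ that are certain at $\delta$ to be closed and satisfy
$H\setminus K\in\cJ^{\delta}$. This set is defined in $V_{\delta}$, and it is
certain at $\delta$ that $\Int(\overline{H})\subseteq K_{\delta}(H)$. Since
$H\notin\cJ^{\delta}$, it is possible at $\delta$ that $K_{\delta}(H)$ has
non-empty interior.

If $\delta>\gamma$ has cofinality $\omega_{1}$, the countably many sets
$K_{\delta}(H)$ all appear at some stage before $\delta$. By the Pressing Down
Lemma, there are $\alpha_{0}\in[\gamma,\kappa)$ and an unbounded
$E\subseteq\kappa$ such that $K_{\delta}(H)\in V_{\alpha_{0}}$ for all
$\delta\in E$ and $H\in\cH_{\delta}$.

In $V$, choose $\alpha_{0}<\alpha_{1}<\cdots$ below $\kappa$ such that for all
$n$ and $k$, the statement ``$\dot{H}_{\alpha_{n},k}$ is nowhere dense'' is
decided by a maximal antichain contained in $\PP_{\alpha_{n+1}}$. Let
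$\alpha_{\omega}=\sup_{n}\alpha_{n}$ and $\cH=\bigcup_{n}\cH_{\alpha_{n}}$.
Members of $\cH$ may well turn out to be nowhere dense. The next claim, which
uses the finite supports, says that enough of them do not.

\begin{claim}\label{ClaimGeneric}
Let $L\in V_{\alpha_{0}}$. Suppose that for every $n$ there is
$H\in\cH_{\alpha_{n}}$ with $H\setminus L\in\cJ^{\alpha_{n}}$. Then there is a
somewhere dense $H\in\cH$ such that $H\setminus L$ is nowhere dense.
\end{claim}

Let $\dot{L}$ be a $\PP_{\alpha_{0}}$-name for $L$, and let $\varphi_{n,k}$ be
the statement
``$\dot{H}_{\alpha_{n},k}\setminus\dot{L}\in\dot{\cJ}^{\alpha_{n}}$'', which
depends only on $G_{\alpha_{n}}$. Let $D$ be the set of
$q\in\PP_{\alpha_{\omega}}$ that satisfy one of the following:
\begin{enumerate}
\item[(i)] For some $n$, $q$ forces that $\varphi_{n,k}$ fails for all $k$.
\item[(ii)] For some $n$ and $k$, $q$ forces that $\varphi_{n,k}$ holds and
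$\dot{H}_{\alpha_{n},k}$ is somewhere dense.
\end{enumerate}
We check that $D$ is dense in $\PP_{\alpha_{\omega}}$. Any
$p\in\PP_{\alpha_{\omega}}$ is in some $\PP_{\alpha_{n}}$. If $p$ does not
satisfy (i), then some $p'\leq p$ in $\PP_{\alpha_{n}}$ forces
$\varphi_{n,k}$ for some $k$. Since $\dot{H}_{\alpha_{n},k}$ is forced to be
outside $\dot{\cJ}^{\alpha_{n}}$, the condition $p'$ does not force it to be
nowhere dense. By the choice of $\alpha_{n+1}$, some extension of $p'$ in
$\PP_{\alpha_{n+1}}$ satisfies (ii). So $G$ meets $D$. By hypothesis no
condition in $G$ satisfies (i), and the claim follows.

\smallskip
We finish by showing that the non-empty sets of the form
$\Int(\overline{H})$, with $H\in\cH$, form a $\pi$-base. Let $U\in\cU$. Choose
$\delta\in E$ above $\alpha_{\omega}$ such that $U\in V_{\delta}$ and $U$ is
certain at $\delta$ to be clopen. By $(\ast)_{\delta}$, there is
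$H'\in\cH_{\delta}$ with $H'\setminus U\in\cJ^{\delta}$. The set
$L=K_{\delta}(H')$ is contained in $U$ and belongs to $V_{\alpha_{0}}$. It is
possible at $\delta$, and hence at every $\alpha_{n}$, that $L$ has non-empty
interior. By the statements $(\ast)_{\alpha_{n}}$ and Claim
\ref{ClaimGeneric}, there is a somewhere dense $H\in\cH$ such that
$H\setminus L$ is nowhere dense. Since $U$ is closed and contains $L$, we get
$\emptyset\neq\Int(\overline{H})\subseteq U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
The model $W$ satisfies $\bb=\dd=\kappa$ and $\cc=\lambda$. By Proposition
\ref{PropThick}, no cardinal below $\cc$ is in the spectrum. The spectrum is
not empty by Theorem \ref{ThmDow}, and a countable space has $\pi$-weight at
most $\cc$.
\end{proof}

\section{The spectrum may have a gap\label{SecGap}}

We will put $\omega_{1}$ back into the spectrum by forcing with a Suslin tree.
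Let $T\subseteq2^{<\omega_{1}}$ be a Suslin tree in which every node has both
immediate successors and has extensions at all higher levels. Forcing with $T$
is \textsf{c.c.c.} and adds no reals, so it has the interpolation property.

Recursively assign to each $t\in T$ a partition
$\omega=a_{t}\cup b_{t}\cup c_{t}$ with $c_{t}$ infinite, so that
$a_{s}\subseteq^{\ast}a_{t}$ and $b_{s}\subseteq^{\ast}b_{t}$ whenever
$s\subseteq t$. Start with $c_{\emptyset}=\omega$. At a limit node $t$, let
$c_{t}$ be an infinite pseudo-intersection of the earlier sets $c_{s}$, and
divide its complement so as to separate the countably many $a_{s}$ from the
countably many $b_{s}$. To pass to the successors of $t$, split $c_{t}$ into
two infinite sets $c_{t^{\frown}0}$ and $c_{t^{\frown}1}$, and put
\[
(a_{t^{\frown}0},b_{t^{\frown}0})=(a_{t}\cup c_{t^{\frown}1},\,b_{t}),\qquad
(a_{t^{\frown}1},b_{t^{\frown}1})=(a_{t},\,b_{t}\cup c_{t^{\frown}0}).
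\]

The first point of the next lemma is well known (see \cite{Farah}). The second
is a version for Suslin trees of a construction that is carried out in
\cite{Malykhin} from a parametrized diamond principle.

\begin{lemma}\label{LemSuslin}
$T$ forces the following:
\begin{enumerate}
\item $\pp=\omega_{1}$.
\item There is a countable Fr\'{e}chet space of $\pi$-weight $\omega_{1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\subseteq T$ be the generic branch. If $t$ forces that a ground model
set $P$ is a pseudo-intersection of $\{c_{s}\mid s\in g\}$, then
$P\subseteq^{\ast}c_{t^{\frown}0}\cap c_{t^{\frown}1}=\emptyset$. This proves
(1).

Let $\cI$ be the ideal generated by $\{a_{s}\mid s\in g\}$ and the finite
sets. Give the group $([\omega]^{<\omega},\triangle)$ the topology in which
the subgroups $[\omega\setminus I]^{<\omega}$, for $I\in\cI$, form a local
base at $\emptyset$. By genericity, $t^{\frown}0\in g$ for uncountably many
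$t$, so $\cI$ is not countably generated. Hence the group has weight
$\omega_{1}$, which for a topological group equals the $\pi$-weight.

To see that it is Fr\'{e}chet, let $Y$ be a ground model set and suppose $t$
forces $\emptyset\in\overline{Y}\setminus Y$. As $t^{\frown}0$ forces this
too, for each $n$ some element of $Y$ is disjoint from
$a_{t^{\frown}0}\cup n$. Since
$\omega\setminus a_{t^{\frown}0}=b_{t^{\frown}1}$, there are infinitely many
pairwise disjoint elements of $Y$ inside $b_{t^{\frown}1}$. The node
$t^{\frown}1$ forces that $b_{t^{\frown}1}$ is almost disjoint from all
members of $\cI$, so it forces that these elements converge to $\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainGap}]
Start from $V=L$, fix a tree $T\in V$ as above, and build $W$ with
$\kappa=\lambda=\omega_{3}$. The iteration has the Knaster property and the
collapse adds no subsets of $\omega_{1}$, so $T$ is Suslin in $W$. Force with
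$T$ over $W$. A scale of length $\omega_{3}$ remains a scale, so
$\bb=\cc=\omega_{3}$ in the extension. By Lemma \ref{LemSuslin} and Theorem
\ref{ThmDow}, the spectrum contains $\omega_{1}$ and $\omega_{3}$.

Suppose $t_{0}$ forces that $\dot{X}$ is a Fr\'{e}chet space on $\omega$
without isolated points and that $\dot{\cU}$ is a $\pi$-base of at most
$\omega_{2}$ clopen sets. We only consider nodes extending $t_{0}$. In $W$,
let
\[
R=\{(t,U)\mid t\Vdash U\in\dot{\cU}\}.
\]
This set has size at most $\omega_{2}$. So it belongs to $V_{\kappa}$, and
then to $V_{\delta}$ for some $\delta<\kappa$. Fix $t$. By Proposition
\ref{PropFrechet} and Lemma \ref{LemTrace}, the ideal
$\cI_{t}=\{N\mid t\Vdash N\in\nwd(\dot{X})\}$ is tame in $W$. A set $N$ is in
$\cI_{t}$ if and only if for all $(s,U)\in R$ with $s\supseteq t$, there is
$(s',U')\in R$ with $s'\supseteq s$ and $U'\subseteq U\setminus N$. This
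description is absolute. Hence $\cI_{t}$ is a tame ideal of $V_{\kappa}$, and
$\cJ^{t}=\cI_{t}\cap V_{\delta}$ belongs to $V_{\delta}$. Applying Lemma
\ref{LemTrace} to $\PP_{\kappa}/G_{\delta}$ below a condition that forces the
tameness of $\cI_{t}$, we see that $\cJ^{t}$ is tame in $V_{\delta}$.

Let $\cU_{t}=\{U\mid(s,U)\in R\text{ for some }s\supseteq t\}$. Its members
are in $V_{\delta}\setminus\cJ^{t}$, so they are $\cJ^{t}$-thick over
$V_{\delta}$. Moreover, $\cU_{t}$ is a Pytkeev family. Indeed, if $A$
intersects all its members, then $t$ forces that $A$ is dense. Choose for each
point a name for a subset of $A$ converging to it. The possible values of
these names form a countable family, and each member of $\cU_{t}$ almost
contains one of them.

Let $\cH_{t}$ be given by Proposition \ref{PropKey} for $\cJ^{t}$ and
$\cU_{t}$. If $(t,U)\in R$, there is $H\in\cH_{t}$ with $H\notin\cJ^{t}$ and
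$H\setminus U\in\cJ^{t}$. So some extension of $t$ forces
$\emptyset\neq\Int(\overline{H})\subseteq U$. By density, $t_{0}$ forces that
the non-empty sets $\Int(\overline{H})$ with $H\in\bigcup_{t}\cH_{t}$ form a
$\pi$-base. There are at most $\omega_{1}$ of them, so $\omega_{2}$ is not in
the spectrum.
\end{proof}

The same proof gives the spectrum $\{\omega_{1},\cc\}$ for any larger regular
value of $\cc$.

\section{All $\mathfrak{b}$-scales are Fr\'{e}chet exactly when
$\mathfrak{p}=\mathfrak{b}$\label{SecScales}}

We use the definitions of \cite{Scales}. A function
$f:\omega^{<\omega}\longrightarrow\omega$ is \emph{increasing} if $f(s)<f(t)$
for $s\subsetneq t$ and $f(s^{\frown}n)<f(s^{\frown}m)$ for $n<m$. We write
$f<^{\ast}g$ if $f(s)<g(s)$ for all but finitely many $s$. A
\emph{$\bb$-scale} is an unbounded, $<^{\ast}$-increasing sequence
$\cB=\langle f_{\alpha}\mid\alpha<\bb\rangle$ of increasing functions such
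that, for each $n$, we have $f_{\alpha}(\emptyset)>n$ for cofinally many
$\alpha$. The \emph{Dow space} $\mathbb{D}(\cB)$ is $\omega^{<\omega}$ with
the topology generated by the cones $\{t\mid s\subseteq t\}$, their
complements, and the sets
\[
U(f_{\alpha})=\{s\mid s(i)\neq f_{\alpha}(s\upharpoonright i)\text{ for all }
i<|s|\}.
\]

\begin{proposition}\label{PropNonFrechet}
If $\pp<\bb$, then some $\bb$-scale is not Fr\'{e}chet.
\end{proposition}

\begin{proof}
Let $\{P_{\alpha}\mid\alpha<\pp\}\subseteq[\omega]^{\omega}$ be a centered
family without an infinite pseudo-intersection, and let $\chi_{\alpha}$ be the
characteristic function of $P_{\alpha}$. We will code this family into the
first $\pp$ terms of a $\bb$-scale.

Since $\pp\leq\mathfrak{t}$, there are infinite sets
$Y_{\alpha}\subseteq\omega$ for $\alpha<\pp$ that increase strictly modulo
finite. The functions $g_{\alpha}(n)=|Y_{\alpha}\cap n|$ tend to infinity,
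form a $<^{\ast}$-increasing sequence, and satisfy $g_{\alpha}(n)\leq n$.

For $s\in\omega^{<\omega}$ let $e(s)=|s|+\sum_{i<|s|}s(i)$. The function $e$
is increasing and finite-to-one. Define $t_{n}\in\omega^{n+1}$ by
\[
t_{n}(0)=n,\qquad t_{n}(i)=(e(t_{n}\upharpoonright i)+1)^{2}+2i\quad
\text{for }1\leq i\leq n.
\]
Let $\nu(s)=n$ if $\emptyset\neq s\subseteq t_{n}$, and let $\nu(s)=e(s)$ if
there is no such $n$. Then $\nu$ is finite-to-one and $\nu\leq e$. For
$\alpha<\pp$ define
\[
f_{\alpha}(s)=(e(s)+1)^{2}+2g_{\alpha}(\nu(s))+\chi_{\alpha}(\nu(s)).
\]
We have $(e(s)+1)^{2}\leq f_{\alpha}(s)<(e(s)+2)^{2}$, so $f_{\alpha}$ is
increasing. As $\nu$ is finite-to-one, $f_{\alpha}<^{\ast}f_{\beta}$ for
$\alpha<\beta<\pp$. Since $\pp<\bb$, we can continue this sequence to a
$\bb$-scale $\cB$ in which $f_{\alpha}(s)\geq(e(s)+2)^{2}$ for all $s$ and all
$\alpha\geq\pp$.

Let $\alpha<\pp$ and $1\leq i\leq n$. The equality
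$t_{n}(i)=f_{\alpha}(t_{n}\upharpoonright i)$ holds exactly when
$n\notin P_{\alpha}$ and $i=g_{\alpha}(n)$. For all but finitely many $n$ we
have $1\leq g_{\alpha}(n)\leq n$ and $n\neq f_{\alpha}(\emptyset)$, and for
such $n$,
\[
t_{n}\in U(f_{\alpha})\quad\text{if and only if}\quad n\in P_{\alpha}.
\]
If $\alpha\geq\pp$, then $t_{n}(i)<f_{\alpha}(t_{n}\upharpoonright i)$ for
$1\leq i\leq n$, so $U(f_{\alpha})$ contains all but at most one of the
$t_{n}$. The same is true of every cone or complement of a cone that contains
$\emptyset$.

Since $\{P_{\alpha}\mid\alpha<\pp\}$ is centered, it follows that $\emptyset$
is in the closure of $\{t_{n}\mid n\in\omega\}$. If
$\{t_{n}\mid n\in P\}\longrightarrow\emptyset$, then $P$ is an infinite
pseudo-intersection of the sets $P_{\alpha}$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainScales}]
The first point follows from Theorem \ref{ThmScales}(1) and Proposition
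\ref{PropNonFrechet}.

For the second, start from $L$ with a Suslin tree $T$ as in Section
\ref{SecGap}, and force $\pp=\cc=\omega_{2}$ by a finite support iteration of
$\sigma$-centered forcings. The tree remains Suslin. Let $\cB$ be a
$\bb$-scale of this model. It is Fr\'{e}chet by the first point. Now force
with $T$. Cardinals are preserved and no reals are added, so $\bb=\omega_{2}$
and $\cB$ is still a Fr\'{e}chet $\bb$-scale. By Lemma \ref{LemSuslin} we now
have $\pp=\omega_{1}$, so Proposition \ref{PropNonFrechet} gives a $\bb$-scale
that is not Fr\'{e}chet.
\end{proof}

\section{Open Questions\label{SecQuestions}}

Our iteration adds a dominating real at every step, so all our models satisfy
$\bb=\dd$. We do not know whether this is necessary for a negative answer to
Problem \ref{Moore}.

\begin{problem}
Does $\bb<\dd$ imply that there is a countable Fr\'{e}chet space of
$\pi$-weight $\bb$?
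\end{problem}

Theorem \ref{Main} only treats regular values of the continuum, and Theorem
\ref{MainGap} produces only one kind of gap.

\begin{problem}
Which sets of cardinals can be the $\pi$-weight spectrum? In particular, can
it be $\{\mu\}$ for some $\mu$ with $\bb<\mu<\cc$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BarmanDow}
D. Barman and A. Dow, \emph{Selective separability and $SS^{+}$}, Topology
Proc. 37 (2011), 181--204.

\bibitem{BaumgartnerDordal}
J. E. Baumgartner and P. Dordal, \emph{Adjoining dominating functions},
J. Symbolic Logic 50 (1985), 94--101.

\bibitem{Blass}
A. Blass, \emph{Combinatorial cardinal characteristics of the continuum},
Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{BrendleHrusak}
J. Brendle and M. Hru\v{s}\'{a}k, \emph{Countable Fr\'{e}chet Boolean groups:
an independence result}, J. Symbolic Logic 74 (2009), 1061--1068.

\bibitem{Ycc}
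D. Chodounsk\'{y} and J. Zapletal, \emph{Why Y-c.c.}, Ann. Pure Appl. Logic
166 (2015), 1123--1149.

\bibitem{Dow}
A. Dow, \emph{$\pi$-weight and the Fr\'{e}chet-Urysohn property}, Topology
Appl. 174 (2014), 56--61.

\bibitem{DowSpectrum}
A. Dow, \emph{Some results on the $\pi$-weight of countable
Fr\'{e}chet-Urysohn spaces}, arXiv:2512.09614.

\bibitem{DowPecoraro}
A. Dow and H. Pecoraro, \emph{New examples in the study of selectively
separable spaces}, arXiv:2509.22590.

\bibitem{Farah}
I. Farah, \emph{OCA and towers in $\mathcal{P}(\mathbb{N})/\mathrm{fin}$},
Comment. Math. Univ. Carolin. 37 (1996), 861--866.

\bibitem{Scales}
R. Figueroa-Sierra, O. Guzm\'{a}n, M. Hru\v{s}\'{a}k and A. Kwela, \emph{Are
scales Fr\'{e}chet?}, arXiv:2603.15567.

\bibitem{Malykhin}
M. Hru\v{s}\'{a}k and U. A. Ramos-Garc\'{\i}a, \emph{Malykhin's problem}, Adv.
Math. 262 (2014), 193--212.

\bibitem{IIA}
M. Hru\v{s}\'{a}k and A. Shibakov, \emph{Invariant Ideal Axiom}, Forum Math.
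Sigma 10 (2022), e29.

\bibitem{Kunen}
K. Kunen, \emph{Set Theory. An Introduction to Independence Proofs},
North-Holland, 1980.

\bibitem{Nyikos}
P. J. Nyikos, \emph{Subsets of ${}^{\omega}\omega$ and the Fr\'{e}chet-Urysohn
and $\alpha_{i}$-properties}, Topology Appl. 48 (1992), 91--116.

\end{thebibliography}

\end{document}
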